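\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathtt{o}}
\newcommand{\e}{\mathtt{e}}
\newcommand{\br}{\mathtt{br}}
\newcommand{\Ta}{\mathtt{a}}
\newcommand{\Tb}{\mathtt{b}}
\newcommand{\Tc}{\mathtt{c}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ord}{\mathrm{order}}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\longrightarrow}
\newcommand{\Lw}{\mathcal{L}_{\mathtt{w}}}
\newcommand{\Ll}{\mathcal{L}_{\mathtt{leaf}}}
\newcommand{\Le}{\mathcal{L}_{\mathtt{leaf}}^{\eps}}
\newcommand{\Yd}{\mathcal{Y}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\lst}[1]{\langle #1\rangle}

\title{A Short Proof of the Word--Frontier Theorem\\ for Unsafe Higher-Order Grammars}
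\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Asada and Kobayashi proved that every unsafe order-$(n+1)$ word language is the
frontier language of an unsafe order-$n$ tree grammar. We give a short,
self-contained proof of their theorem, including the removal of dummy leaves.
The proof uses two translations of applicative terms, one to lower the order and
one to remove the dummy leaves. Each commutes with substitution as an identity
of terms, so its correctness follows by a direct induction on derivations.
\end{abstract}

\section{Introduction}

In a higher-order grammar, a non-terminal is a simply typed function and its
rules say how to rewrite a call. Orders $0$ and $1$ give the regular and the
context-free word languages. The higher orders are studied both in formal
language theory~\cite{Damm} and in program verification~\cite{Kob13}.

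This paper concerns the theorem that every word language of order $n+1$ consists
of the frontiers of the trees in some tree language of order $n$.
Damm~\cite{Damm} proved it for safe grammars, and Asada and
Kobayashi~\cite{AK16} removed the safety restriction. The theorem supports
arguments by induction on the order. For example, together with~\cite{KIT14} it
shows that order-$3$ word languages are context-sensitive, a property recently
shown to fail at order $7$~\cite{Uezato}.

The proof in~\cite{AK16} first lowers the order, at the price of introducing
dummy leaves, and then removes those leaves. It uses two intersection type
systems, an auxiliary linear type system, an observational preorder, and some
thirty lemmas. The same authors later gave a simpler translation for the first
step~\cite{AK20}.

We keep the two steps and shorten the proof of each. Our first translation is a
variant of that of~\cite{AK20}. Our second adapts the technique of annotating a
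grammar with values in a finite model~\cite{Haddad,SW15}. The contribution is
the correctness argument. Both translations are functions on applicative terms,
and both commute with substitution \emph{literally}. In the first step we
arrange this by never substituting the trailing tree arguments of a call: we
give them fresh names and ask which name is reached. A call and its translation
then decompose in the same way, and one induction in each direction finishes the
step. We need no intersection types, observational equivalence, explicit
substitutions or preliminary normalisation of the grammar, and we use no
external result.

Section~\ref{sec:pre} gives the definitions and the theorem.
Sections~\ref{sec:one} and~\ref{sec:two} describe the two steps.
Section~\ref{sec:rel} compares the proof with earlier work, and
Section~\ref{sec:conc} concludes. The appendices contain the full correctness
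proofs.

\section{Preliminaries}\label{sec:pre}

We use the definitions of~\cite{AK16}.

\begin{definition}[sorts and terms]
\emph{Sorts} are given by $\kappa::=\T\mid\kappa_1\to\kappa_2$, with
$\ord(\T)=0$ and $\ord(\sigma\to\tau)=\max(\ord(\sigma)+1,\ord(\tau))$. We write
$\sigma^k\to\tau$ for $\sigma\to\cdots\to\sigma\to\tau$ with $k$ copies of
$\sigma$. \emph{Terms} are built by well-sorted application from sorted
variables, sorted non-terminals, and terminals; a terminal of arity $k$ has sort
$\T^k\to\T$. A term is \emph{ground} if it has sort $\T$, and \emph{closed} if
it has no variables. A \emph{tree} is a ground term made of terminals. We write
$t[\vec s/\vec y]$ for simultaneous substitution.
\end{definition}

\begin{definition}[higher-order grammar]
A \emph{grammar} $\G$ has finitely many terminals, non-terminals and rules, and
a ground non-terminal $S$, the start symbol. A rule has the form
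$A\,\vec y\to r$, where both sides are ground and $\vec y$ is a list of distinct
variables that includes those of $r$. The \emph{order} of $\G$ is the maximum
order of the sort of a non-terminal. The relation $\red$ on ground terms is the
least one that contains $A\,\vec s\red r[\vec s/\vec y]$ for each rule and
allows any argument of a terminal to be rewritten.

In a \emph{word grammar}, the terminals are a nullary symbol $\e$ and unary
\emph{letters}. For $w=a_1\cdots a_m$, let $w\cdot t$ denote
$a_1(\cdots(a_m\,t)\cdots)$. The language of a word grammar is
$\Lw(\G)=\{w\mid S\red^* w\cdot\e\}$.

The \emph{frontier} of a tree is the word formed by its leaves from left to
right. For any grammar, $\Ll(\G)$ is the set of frontiers of the trees $\pi$
with $S\red^*\pi$. The language $\Le(\G)$ is obtained from $\Ll(\G)$ by
replacing the one-symbol word $\e$, if present, by the empty word $\eps$.
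\end{definition}

Our goal is the main theorem of~\cite{AK16}. In it, $\e$ may serve as a whole
tree but not as padding inside a longer frontier.

\begin{theorem}\label{th:main}
Let $n\ge0$. From any word grammar $\G$ of order $n+1$ one can construct a tree
grammar $\G'$ of order $n$ with $\Lw(\G)=\Le(\G')$.
\end{theorem}

The converse is easy and is not used in the proof. We include it, with the
construction of~\cite{AK16}, in Appendix~\ref{app:conv}.

\begin{theorem}\label{th:conv}
If $\G'$ is a tree grammar of order $n$ and $\e$ occurs in no word of
$\Le(\G')$, then $\Le(\G')=\Lw(\G)$ for a word grammar $\G$ of order at most
$n+1$.
\end{theorem}

The translations produce grammars with a choice operator. In an \emph{extended
grammar}, the terminals are $\e$, nullary letters, and a binary symbol $\br$
that always occurs with both arguments. If $u$ and $v$ are ground terms, then so
is $u+v$. There is also a ground non-terminal $\Omega$ that has no rules. For an
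ordinary or extended grammar, we define $u\Downarrow w$ (``the closed ground
term $u$ yields $w$'') inductively:
\[
\frac{}{\e\Downarrow\eps}\qquad
\frac{}{a\Downarrow a}\qquad
\frac{u_1\Downarrow w_1\ \ \cdots\ \ u_k\Downarrow w_k}
     {f\,u_1\cdots u_k\Downarrow w_1\cdots w_k}\qquad
\frac{u_i\Downarrow w}{u_1+u_2\Downarrow w}\qquad
\frac{r[\vec s/\vec y]\Downarrow w}{A\,\vec s\Downarrow w}
\]
Here $a\ne\e$ is a nullary terminal, $f$ is a terminal of arity $k\ge1$,
$i\in\{1,2\}$, and $A\,\vec y\to r$ is a rule. Put
$\Yd(\HH)=\{w\mid S\Downarrow w\}$. The arguments of a terminal are rewritten
independently, so for an ordinary grammar $\Yd(\HH)$ is just $\Ll(\HH)$ with all
occurrences of $\e$ erased.

The operator $+$ can be removed without changing $\Yd$ or the order. Given a
subterm $u+v$ in a rule $A\,\vec y\to r$, replace it by $C\,\vec y$, where $C$
is a new non-terminal of the same sort as $A$, and add the rules
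$C\,\vec y\to u$ and $C\,\vec y\to v$. The symbol $C$ always occurs with all its
arguments. Expanding every $C\,\vec s$ back into $(u+v)[\vec s/\vec y]$ matches
the derivations of the two grammars step by step, a call of $C$ corresponding to
a choice. Each such replacement removes one occurrence of $+$.

\section{Step 1: lowering the order}\label{sec:one}

Fix a word grammar $\G$ of order $n+1$. We construct an extended grammar $\HH$
of order $n$ with $\Yd(\HH)=\Lw(\G)$.

Consider a term $t$ of sort $\T\to\T$. A terminating run of $t\,u$ either never
enters $u$, or writes a word, enters $u$, and does not come back. So $t$ is
described by two languages: the words it writes when it ends on its own, and the
words it writes before entering its argument. Each can be represented by a
ground term, and this lowers the order. Since $t$ may contain ground variables,
``ending on its own'' must specify where it ends. We therefore translate a term
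relative to a \emph{target}.

Every sort can be written uniquely as
\[
\kappa=\kappa_1\to\cdots\to\kappa_k\to\T^\ell\to\T
\qquad\text{with $k=0$ or $\kappa_k\ne\T$.}
\]
Put $\ell(\kappa)=\ell$. Note that $\ell(\sigma\to\tau)=\ell(\tau)$ if
$\sigma\to\tau$ has order at least $2$. We write a rule for a non-terminal of
sort $\kappa$ as
\begin{equation}\label{eq:rule}
A\;\vec y\;x_\ell\cdots x_1\to r ,
\end{equation}
numbering the trailing ground parameters from the right. We take the $x_i$ from
a fixed infinite set $X$ of ground variables. The $k$ parameters $\vec y$ are
taken from outside $X$ and are called \emph{ordinary}; some of them may be
ground too. An \emph{exit} is an element of $X\cup\{\e\}$. A \emph{target} for a
term of sort $\kappa$ is an exit or one of the numbers
$0,\dots,\ell(\kappa)$. Informally, a number $i\ge1$ stands for the $i$-th
argument from the right, and $0$ stands for an exit that the term does not
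contain.

Sorts are translated by
\[
\kappa^\dagger=\T\quad\text{if }\ord(\kappa)\le1,\qquad\qquad
(\sigma\to\tau)^\dagger=(\sigma^\dagger)^{\ell(\sigma)+2}\to\tau^\dagger
\quad\text{if }\ord(\sigma\to\tau)\ge2 .
\]
An ordinary variable $y:\sigma$ is split into variables
$y_0,\dots,y_{\ell(\sigma)},y_*$ of sort $\sigma^\dagger$. A non-terminal
$A:\kappa$ is split into non-terminals $A_0,\dots,A_{\ell(\kappa)},A_\e$ of sort
$\kappa^\dagger$. For a term $t:\kappa$ and a target $q$, we define a term
$t^q:\kappa^\dagger$. For an exit $z$, a letter $a$, an ordinary variable $y$
and a non-terminal $A$, let
\begin{align*}
z^q&=\begin{cases}\e&\text{if }q=z,\\ \Omega&\text{otherwise,}\end{cases}
&
a^q&=\begin{cases}a&\text{if }q=1,\\ \Omega&\text{otherwise,}\end{cases}
\\
y^q&=\begin{cases}y_*&\text{if $q$ is an exit,}\\ y_q&\text{otherwise,}\end{cases}
&
A^q&=\begin{cases}A_0&\text{if }q\in X,\\ A_q&\text{otherwise.}\end{cases}
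\end{align*}
If $t$ has a sort $\T^\ell\to\T$ with $\ell\ge1$, let
\begin{equation}\label{eq:app1}
(t\,u)^q=\begin{cases}
t^q&\text{if }q\in\{1,\dots,\ell-1\},\\
t^q+\br\;t^\ell\;u^q&\text{if $q$ is $0$ or an exit.}
\end{cases}
\end{equation}
If $t$ has a sort $\sigma\to\tau$ of order at least $2$, let
\begin{equation}\label{eq:app2}
(t\,u)^q=t^q\,\lst{u}_q,\qquad\text{where}\quad
\lst{u}_q=\begin{cases}
u^0\,u^1\cdots u^{\ell(\sigma)}\,u^q&\text{if $q$ is an exit,}\\
u^0\,u^1\cdots u^{\ell(\sigma)}\,u^0&\text{otherwise.}
\end{cases}
\end{equation}
Here $\lst{u}_q$ is a list of $\ell(\sigma)+2$ arguments. Its last entry says
how $u$ reaches the current target. When the target is a later argument, $u$
does not contain it, and so we pass $u^0$. We write $\lst{\vec s}_q$ for the
concatenation of the lists $\lst{s}_q$, for $s$ in $\vec s$.

The grammar $\HH$ has start symbol $S_\e$. For each rule~\eqref{eq:rule} of
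$\G$, it has the rules
\begin{equation}\label{eq:newrules}
A_i\,\vec Y\to r^{x_i}\quad(0\le i\le\ell),\qquad\qquad A_\e\,\vec Y\to r^{\e}.
\end{equation}
Here $x_0$ is any variable in $X\setminus\{x_1,\dots,x_\ell\}$, and $\vec Y$
arises from $\vec y$ by replacing each $y:\sigma$ by
$y_0\cdots y_{\ell(\sigma)}\,y_*$. The translation only tests members of $X$ for
equality and never outputs them. Hence the rules~\eqref{eq:newrules} do not
depend on the choice of the distinct names $x_0,\dots,x_\ell$.

\begin{example}
The following order-$2$ grammar generates
$\{\Tb,\Ta\Tb,\Ta\Ta\Tc\}$, where $g$ abbreviates $K\,(\Tb\,\e)$:
\[
S\to F\,g\,(\Tc\,\e)\qquad F\,f\,x_1\to f\,(f\,x_1)\qquad
K\,x_2\,x_1\to x_2\qquad K\,x_2\,x_1\to\Ta\,x_1 .
\]
The term $g^1=K_1$ yields $\Ta$, the term
$g^\e=K_\e+\br\,K_2\,(\Omega+\br\,\Tb\,\e)$ yields $\Tb$, and $g^0$ yields
nothing. The translated rules include
\begin{align*}
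S_\e&\to F_\e\,g^0\,g^1\,g^\e+\br\,(F_1\,g^0\,g^1\,g^0)\,(\Omega+\br\,\Tc\,\e),\\
F_\e\,f_0\,f_1\,f_*&\to f_*+\br\,f_1\,(f_*+\br\,f_1\,\Omega),\\
F_1\,f_0\,f_1\,f_*&\to f_*+\br\,f_1\,(f_*+\br\,f_1\,\e).
\end{align*}
The first summand for $S_\e$ yields $\Tb$ and $\Ta\Tb$, and the second yields
$\Ta\Ta\Tc$. Passing $g^\e$ to $F_1$ as its last argument would wrongly add
$\Tb\Tc$ and $\Ta\Tb\Tc$.
\end{example}

Appendix~\ref{app:one} proves the correctness of this step.

\begin{theorem}\label{th:one}
$\HH$ is an extended grammar of order $n$, and $\Yd(\HH)=\Lw(\G)$.
\end{theorem}

\section{Step 2: removing dummy leaves}\label{sec:two}

Now let $\HH$ be any extended grammar. We proceed as in the removal of
$\eps$-rules from a context-free grammar: we delete $\e$, and we allow one
argument of $\br$ to be dropped if that argument yields $\eps$. Whether it does
depends on the parameters of the rule, but only through a finite amount of
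information. We record that information in the name of the non-terminal.

Let $B_\T=\{0<1\}$, and let $B_{\sigma\to\tau}$ be the set of monotone maps from
$B_\sigma$ to $B_\tau$, ordered pointwise. These are finite lattices. Let
$\alpha$ assign values to the non-terminals and $\beta$ to the variables, a
symbol of sort $\kappa$ receiving a value in $B_\kappa$. The value
$\sem{t}_{\alpha,\beta}$ of a term is obtained by reading $\e$ as $1$, letters
as $0$, $\br$ as $\wedge$, $+$ as $\vee$, and application as application. It is
monotone in $\alpha$ and $\beta$. Define a monotone operator $\Phi$ by
\[
\Phi(\alpha)(A)\,\vec b\;=\;\bigvee_{A\,\vec y\,\to\, r}
\sem{r}_{\alpha,[\vec y\mapsto\vec b]} .
\]
Iterating $\Phi$ from the least assignment reaches a fixed point after finitely
many steps. We write $\sem{t}_\beta$ for the value of $t$ under this fixed
point, and $\sem{t}$ if $t$ is closed. We shall see that a closed ground term
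has value $1$ exactly when it yields $\eps$.

The \emph{profiles} of a sort $\kappa=\kappa_1\to\cdots\to\kappa_k\to\T$ are the
elements of $P_\kappa=B_{\kappa_1}\times\cdots\times B_{\kappa_k}$. Fix an
enumeration of each $P_\kappa$. The sort $\T$ has one profile, the empty tuple,
which we omit from the notation. Put
\[
\T^+=\T,\qquad(\sigma\to\tau)^+=(\sigma^+)^{|P_\sigma|}\to\tau^+ .
\]
Each variable $y$ and non-terminal $A$ of sort $\kappa$ is split into copies
$y_p$ and $A_p$ of sort $\kappa^+$, one for each $p\in P_\kappa$. For
$t:\kappa$, $p\in P_\kappa$ and an assignment $\beta$ to the variables of $t$,
we define $t^\beta_p:\kappa^+$ by
\begin{gather*}
y^\beta_p=y_p,\qquad A^\beta_p=A_p,\qquad a^\beta=a,\qquad\e^\beta=\Omega,\qquad
(u+v)^\beta=u^\beta+v^\beta,\\
(t\,u)^\beta_p=t^\beta_{(\sem{u}_\beta,\,p)}\;u^\beta_{p_1}\cdots u^\beta_{p_j}
\qquad\text{where $u:\sigma$ and $p_1,\dots,p_j$ enumerates $P_\sigma$,}\\
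(\br\,u\,v)^\beta=\br\,u^\beta\,v^\beta+\sem{v}_\beta\odot u^\beta
+\sem{u}_\beta\odot v^\beta .
\end{gather*}
Here $1\odot u$ means $u$ and $0\odot u$ means $\Omega$. The clause for $t\,u$
is used when the head of $t$ is a variable or a non-terminal. For closed $t$, we
write $t^+_p$ for $t^\beta_p$.

The grammar $\HH^+$ keeps the start symbol $S$. For each rule $A\,\vec y\to r$
of $\HH$ and each profile $\vec b$ of the sort of $A$, it has the rule
\[
A_{\vec b}\;\vec Y\to r^{[\vec y\mapsto\vec b]},
\]
where $\vec Y$ now lists the copies $y_p$ of each $y$ in $\vec y$, in the fixed
order.

\begin{example}
Take the rules $S\to F\,E$, $E\to\Ta$, $E\to\e$ and $F\,y\to\br\,y\,y$. Then
$\sem{E}=1$, and the reachable rules of $\HH^+$ are $S\to F_1\,E$, $E\to\Ta$,
$E\to\Omega$ and $F_1\,y\to\br\,y\,y+y+y$. They yield $\Ta$ and $\Ta\Ta$.
\end{example}

Appendix~\ref{app:two} proves the following.

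\begin{theorem}\label{th:two}
$\HH^+$ is an extended grammar of the same order as $\HH$, and $\e$ does not
occur in its rules. Moreover $\Yd(\HH^+)=\Yd(\HH)\setminus\{\eps\}$, and
$\eps\in\Yd(\HH)$ if and only if $\sem{S}=1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Theorem~\ref{th:one}, then Theorem~\ref{th:two}, and remove $+$ as in
Section~\ref{sec:pre}. The result is an ordinary grammar of order $n$ that does
not use $\e$, so its frontier language is exactly $\Lw(\G)\setminus\{\eps\}$.
Add a new start symbol $S'$ that rewrites to the old one, and add the rule
$S'\to\e$ if the start symbol of $\HH$ has value $1$. Every step is effective.
\end{proof}

\section{Related Work}\label{sec:rel}

Theorems~\ref{th:main} and~\ref{th:conv} and the division into two steps are due
to Asada and Kobayashi~\cite{AK16}. Clemente et al.~\cite{CPSW16} independently
gave an order-lowering transformation that preserves the number of occurrences
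of each letter. Both papers use intersection types to predict which tree
arguments are used.

The closest work, and the simplest earlier treatment of Step~1 that we know,
is~\cite{AK20}; see~\cite{AKK22} for a related order reduction in fixpoint
logic. The idea of translating a term into one component for each way of leaving
it, with an extra copy of each argument whose own exits are disabled, comes
from~\cite{AK20}. As we recall it, the proof there passes to recursion-free
approximations of the grammar and then establishes subject reduction for terms
with explicit substitutions. Here that argument is replaced by the syntactic
Lemma~\ref{lem:syn} and the decomposition in Lemma~\ref{lem:call}, which apply
directly to recursive grammars. The translation of~\cite{AK20} keeps dummy
leaves, so the exact statement of Theorem~\ref{th:main} still needs a second
step. On the other hand, it has polynomial size, and we make no such claim.
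Eliminating only the trailing ground arguments follows Parys's order reduction
for nonemptiness~\cite{Parys20}. It spares us the preliminary transformation of
sorts used in~\cite{AK16}.

Step~2 is an instance of reflection in a finite model, as developed by
Haddad~\cite{Haddad} and by Salvati and Walukiewicz~\cite{SW15}; we prove the
case that we need. Lemma~\ref{lem:adeq} is the usual computability argument for
adequacy~\cite{Plotkin}. The corresponding step of~\cite{AK16} is a relation
that sends a term to many possible images, so it needs de-substitution and
simulation up to a preorder. Using the exact value of each argument turns it
into a function.

\section{Conclusion}\label{sec:conc}

We have reproved the word--frontier theorem for unsafe grammars, constructively
and at every order. Each of the two steps rests on a substitution identity. The
first also uses a decomposition of calls, and the second a finite model that
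detects the empty word.

\appendix

\section{Proof of Theorem~\ref{th:one}}\label{app:one}

The defining clauses show that $t^q$ has sort $\kappa^\dagger$ when $t$ has sort
$\kappa$, so the rules~\eqref{eq:newrules} are well sorted. By induction on
$\kappa$ we have $\ord(\kappa^\dagger)=\max(\ord(\kappa)-1,0)$. Indeed, if
$\sigma\to\tau$ has order $m\ge2$, then its translation has order
$\max(\ord(\sigma),\ord(\tau)-1,1)=m-1$. Thus $\HH$ has order $n$. It remains to
compare the languages.

\begin{lemma}[substitution]\label{lem:syn}\leavevmode
\begin{enumerate}
\item[(a)] If $t$ contains neither $x\in X$ nor an ordinary variable, then
$t^x=t^0$.
\item[(b)] Let $z$ be an exit and $\vec y$ a list of ordinary variables. If the
target $q$ is $z$ or a number, then
$(t[\vec s/\vec y])^q=t^q\,[\lst{\vec s}_z/\vec Y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are by induction on $t$.

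(a) For the targets $x$ and $0$ alike, a letter or an exit other than $x$ is
translated to $\Omega$, and $A$ to $A_0$. In~\eqref{eq:app1}
and~\eqref{eq:app2}, the expressions for the two targets differ only by having
$t^x,u^x$ in place of $t^0,u^0$.

(b) Suppose that $t$ is a variable $y$ of $\vec y$, and let $s$ be the term
substituted for it. The substitution $[\lst{\vec s}_z/\vec Y]$ sends $y_q$ to
$s^q$ for a number $q$, and $y_*$ to $s^z$, as required. Other atoms and their
translations are unaffected by the substitutions. For an application, the choice
of clause depends only on $q$ and the sorts, and the clause translates the
subterms only for $q$ and for numbers. So the induction hypothesis applies to
all of them.
\end{proof}

A \emph{state} is a ground term of $\G$ with no ordinary variables. A state is
an exit, a term $a\,u$, or a call $A\,\vec s\,u_\ell\cdots u_1$ with its
arguments grouped as in~\eqref{eq:rule}. The translations of a state are closed.
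The next lemma says that a call and its translation decompose in the same way.

\begin{lemma}[calls]\label{lem:call}
Let $t=A\,\vec s\,u_\ell\cdots u_1$ be a state and $z$ an exit. Choose distinct
$x_1,\dots,x_\ell\in X$ that differ from $z$ and do not occur in $t$. Let $R$ be
the set of states $r[\vec s/\vec y]$, where $A\,\vec y\,x_\ell\cdots x_1\to r$
ranges over the rules for $A$, with their parameters renamed accordingly.
\begin{enumerate}
\item[(a)] $t\red^{m+1}w\cdot z$ if and only if, for some $v\in R$, either
\begin{itemize}
\item $v\red^m w\cdot z$, or
\item $v\red^{m_1}w_1\cdot x_i$ and $u_i\red^{m_2}w_2\cdot z$, for some
$1\le i\le\ell$, $w=w_1w_2$ and $m=m_1+m_2$.
\end{itemize}
\item[(b)] $t^z\Downarrow w$ if and only if, for some $v\in R$, either
\begin{itemize}
\item $v^z\Downarrow w$, or
\item $v^{x_i}\Downarrow w_1$ and $u_i^z\Downarrow w_2$, for some
$1\le i\le\ell$ and $w=w_1w_2$.
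\end{itemize}
In the ``only if'' direction, these are obtained as proper subderivations.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\gamma=[u_1/x_1,\dots,u_\ell/x_\ell]$. Since the $x_i$ do not occur in
$\vec s$, the one-step reducts of $t$ are the terms $v\gamma$ with $v\in R$.

Every state has the form $w'\cdot c$, where $c$ is an exit or a call, and only
$c$ can be rewritten. If $c$ is a call, the one-step reducts of
$(w'\cdot c)\gamma$ are exactly the $\gamma$-instances of those of $w'\cdot c$.
A reduction from $v\gamma$ to $w\cdot z$ therefore copies a reduction of $v$,
step by step, until the latter reaches a term $w_1\cdot z'$ with $z'$ an exit.
This must happen, because $w\cdot z$ contains no call. If $z'=x_i$ for some $i$,
the remaining steps reduce $w_1\cdot u_i$, which is the second alternative.
Otherwise no steps remain and $w_1\cdot z'=w\cdot z$, which is the first.

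Conversely, apply $\gamma$ to the given reduction of $v$. In the first
alternative, $\gamma$ fixes $z$. In the second, continue with the reduction of
$u_i$.

(b) Put $h=A\,\vec s$. Applying~\eqref{eq:app1} $\ell$ times gives
\[
t^z=h^z+\br\,h^\ell\,u_\ell^z+\cdots+\br\,h^1\,u_1^z .
\]
By~\eqref{eq:app2} and Lemma~\ref{lem:syn}(a),
\[
h^z=A^z\,\lst{\vec s}_z,\qquad\qquad
h^i=A_i\,\lst{\vec s}_0=A_i\,\lst{\vec s}_{x_i}\quad(1\le i\le\ell).
\]
The rules for $A_i$ are $A_i\,\vec Y\to r^{x_i}$. The rules for $A^z$ are
$A^z\,\vec Y\to r^z$: this is immediate for $z=\e$, and for $z\in X$ we may take
$x_0=z$ in~\eqref{eq:newrules}. By Lemma~\ref{lem:syn}(b), used once with $z$
and once with $x_i$, the terms obtained by unfolding $h^z$ are exactly the $v^z$
with $v\in R$, and those obtained by unfolding $h^i$ are exactly the $v^{x_i}$
with $v\in R$. The claim now follows from the rules of $\Downarrow$ for $+$,
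$\br$ and calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
We show, for all states $t$, exits $z$ and words $w$, that
\[
t\red^* w\cdot z\quad\Longleftrightarrow\quad t^z\Downarrow w .
\]
For $\Rightarrow$ we use induction on $|w|$ plus the length of the reduction.
For $\Leftarrow$ we use induction on the height of the derivation. In each
direction there are three cases.
\begin{itemize}
\item If $t$ is an exit, both sides say that $t=z$ and $w=\eps$.
\item If $t=a\,u$, then $t^z=\Omega+\br\,a\,u^z$. Both sides require $w=aw'$.
They then amount to $u\red^* w'\cdot z$ (with the same number of steps) and to
$u^z\Downarrow w'$ (a proper subderivation), respectively.
\item If $t$ is a call, any reduction to $w\cdot z$ has at least one step. By the
induction hypothesis, each alternative in one part of Lemma~\ref{lem:call} gives
the corresponding alternative in the other part.
\end{itemize}
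Taking $t=S$ and $z=\e$ gives $\Lw(\G)=\Yd(\HH)$.
\end{proof}

\section{Proof of Theorem~\ref{th:two}}\label{app:two}

The translation is well sorted and never outputs $\e$. Since every $P_\sigma$ is
non-empty, $\ord(\kappa^+)=\ord(\kappa)$. For closed terms $\vec s$, an
induction on $t$ gives
\begin{equation}\label{eq:semsub}
\sem{t[\vec s/\vec y]}=\sem{t}_{[\vec y\mapsto\sem{\vec s}]}
\end{equation}
whenever the variables of $t$ are among $\vec y$.

\begin{lemma}[adequacy]\label{lem:adeq}
A closed ground term $u$ satisfies $u\Downarrow\eps$ if and only if
$\sem{u}=1$.
\end{lemma}

\begin{proof}
``Only if'' is by induction on the derivation. For a call we use
$\sem{A\,\vec s}\ge\sem{r[\vec s/\vec y]}$, which follows
from~\eqref{eq:semsub} and the fixed-point equation. The other cases are
immediate.

For ``if'', define a relation $\lhd$ between values and closed terms of the same
sort. At sort $\T$, let $b\lhd t$ mean that $b=1$ implies $t\Downarrow\eps$. At
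an arrow sort, let $f\lhd t$ mean that $b\lhd s$ implies $f(b)\lhd t\,s$. Call
an assignment $\alpha$ \emph{sound} if $\alpha(A)\lhd A$ for all $A$. The least
assignment is sound. If $\alpha$ is sound and $\vec b\lhd\vec s$ componentwise,
then
\begin{equation}\label{eq:fund}
\sem{t}_{\alpha,[\vec y\mapsto\vec b]}\;\lhd\;t[\vec s/\vec y]
\end{equation}
for every $t$ with variables among $\vec y$. This is an induction on $t$:
variables and non-terminals hold by assumption, applications by the definition
of $\lhd$, and terminals and $+$ by the rules of $\Downarrow$.

It follows that $\Phi(\alpha)$ is sound whenever $\alpha$ is. Indeed, let
$\vec b\lhd\vec s$ and $\Phi(\alpha)(A)\,\vec b=1$. Then some rule
$A\,\vec y\to r$ has $\sem{r}_{\alpha,[\vec y\mapsto\vec b]}=1$. By
\eqref{eq:fund} we get $r[\vec s/\vec y]\Downarrow\eps$, and so
$A\,\vec s\Downarrow\eps$. Hence the fixed point, being a finite iterate of
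$\Phi$, is sound. Now~\eqref{eq:fund} gives $\sem{u}\lhd u$.
\end{proof}

\begin{lemma}[calls]\label{lem:call2}
Let $A\,\vec s$ be a closed ground term. The terms obtained by unfolding
$(A\,\vec s)^+$ with a rule of $\HH^+$ are exactly the terms
$(r[\vec s/\vec y])^+$, where $A\,\vec y\to r$ is a rule of $\HH$.
\end{lemma}

\begin{proof}
Let $\vec b=\sem{\vec s}$ and $\beta=[\vec y\mapsto\vec b]$. Let $\theta$ send
$y_p$ to $s^+_p$ whenever $s$ is the argument corresponding to $y$. The clause
for application gives $(A\,\vec s)^+=(A_{\vec b}\,\vec Y)\theta$, and the
unfoldings of this term are the terms $r^\beta\theta$. So it suffices to show
that $(t[\vec s/\vec y])^+_p=t^\beta_p\,\theta$ for all $p$ and all $t$ with
variables among $\vec y$. This is an induction on $t$. For a variable it is the
definition of $\theta$. In the clauses for application and $\br$, the values
consulted on the two sides agree by~\eqref{eq:semsub}. The remaining clauses are
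immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
The claim about $\eps$ is Lemma~\ref{lem:adeq}. For the rest we show, for every
closed ground term $u$ of $\HH$, that
\[
u^+\Downarrow w\quad\Longleftrightarrow\quad u\Downarrow w\text{ and }w\ne\eps .
\]
Each direction is by induction on the given derivation, with cases on $u$. For
$u=\e$ both sides are false, and for a letter $a$ both say that $w=a$. For a sum
we apply the induction hypothesis to the chosen summand. For a call we apply it
to the unfolded term, using Lemma~\ref{lem:call2}.

Finally, let $u=\br\,u_1\,u_2$. The right side holds exactly when one of the
following does:
\begin{itemize}
\item $w=w_1w_2$ with $u_1\Downarrow w_1\ne\eps$ and $u_2\Downarrow w_2\ne\eps$;
\item $u_1\Downarrow w\ne\eps$ and $u_2\Downarrow\eps$;
\item $u_2\Downarrow w\ne\eps$ and $u_1\Downarrow\eps$.
\end{itemize}
By the induction hypothesis and Lemma~\ref{lem:adeq}, these correspond to the
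three summands of
$u^+=\br\,u_1^+\,u_2^+ +\sem{u_2}\odot u_1^+ +\sem{u_1}\odot u_2^+$.
Taking $u=S$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th:conv}}\label{app:conv}

By the hypothesis on $\e$, we have $\Le(\G')=\Yd(\G')$. Suppose first that
$n\ge1$. Replace $\T$ by $\T\to\T$ in every sort, which raises its order by one.
Make each nullary terminal other than $\e$ a unary letter. Replace each
remaining terminal $f$ (including $\e$), of arity $k\ge0$, by a non-terminal
$\hat f$ of order at most $2$ with the rule
\[
\hat f\,y_1\cdots y_k\,x\to y_1(\cdots(y_k\,x)\cdots).
\]
Write $t^\circ$ for the resulting image of $t$. Replace each rule
$A\,\vec y\to r$ by $A\,\vec y\,x\to r^\circ\,x$, and add a new start symbol
with the rule $S'\to S\,\e$. For closed ground terms $u$ of $\G'$ and $v$ of the
new grammar, we have:
\begin{itemize}
\item If $u\Downarrow w$, then $u^\circ\,v\red^*w\cdot v$. This is by induction
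on the derivation.
\item If $u^\circ\,v\red^m w\cdot\e$, then $w=w_1w_2$ with $u\Downarrow w_1$ and
$v\red^{m'}w_2\cdot\e$ for some $m'\le m$. This is by induction on $m$. It is
immediate when $u$ is a letter. Otherwise take the first step, and apply the
hypothesis once if $u$ is a call, or $k$ times if $u=f\,u_1\cdots u_k$.
\end{itemize}
Taking $u=S$ and $v=\e$ proves the theorem for $n\ge1$.

For $n=0$, replace each rule $A\to r$ instead by
$A\,x\to h_1(\cdots(h_j\,x)\cdots)$, where $h_1,\dots,h_j$ are the leaves of $r$
other than $\e$, and again add $S'\to S\,\e$. This grammar has order $1$. The
same two inductions apply, with $u$ ranging over letters and non-terminals,
because $r\Downarrow w$ holds exactly when $w=w_1\cdots w_j$ with
$h_i\Downarrow w_i$ for all $i$. \qed

\end{document}
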